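\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Leaking a Bit in a Crowd}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well a group can publish a secret bit, known to one of its members, without revealing which member knew it. All communication is public and the eavesdropper has unlimited computing power. This is the cryptogenography problem of Brody, Jakobsen, Scheder, and Winkler, who showed that the optimal success probability of a large group lies between $0.5644$ and $0.75$. We determine it. The optimal probability with $k$ players increases to a constant $\sigma$ and is within $3/k$ of it. The constant is half the expected maximum of two independent copies of an explicit functional of a Poisson process, and $0.621<\sigma<0.624$. The protocol that approaches it divides the players into two camps and thins whichever camp is behind. The matching upper bound comes from a concave function built by coupling each player's two possible roles antithetically. The same function lowers the best upper bound for two players from $0.3672$ to $(\ln2)/2<0.3466$.
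\end{abstract}

\section{Introduction}

An engineer knows whether a safety test was falsified; a civil servant knows whether a rumoured order was signed; a clerk knows which way a sealed decision went. Each would like the answer to become public, and each has colleagues who do not know it but are willing to provide cover. With private channels or shared keys, such a group could speak anonymously. If every message is observed and no code is safe, anything that points to the answer also points, to some degree, to the person who knew it. How much can the group still achieve?

Consider the game proposed by \citet{bjsw}. One of $k$ players, chosen at random, is told a random bit. The players talk in public according to a public protocol, which ends by announcing a bit. An eavesdropper then accuses one player. The group wins if the announced bit is right and the accusation is wrong. Let $v_k$ be the supremum of its winning probability. Silence followed by a guess gives $\frac12-\frac1{2k}$. Brody et al.\ showed that conversation helps: $v_k\geq0.5644$ for large $k$. They also showed that $v_k\leq3/4$ for every $k$, and they left the limit open. To our knowledge, neither many-player bound has been improved since.

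This paper finds the limit. Let $S_1<S_2<\cdots$ be the arrival times of a unit-rate Poisson process, and put
\begin{equation}
 G=\sup_{r\geq2}\frac{a_r}{S_r},
 \qquad
 \sigma=\frac12\,\E\max\{G,G'\},
 \label{eq:sigma}
\end{equation}
where $G'$ is an independent copy of $G$. The constants $a_2=1/2$, $a_3=(4+\sqrt7)/6,\ldots$ are determined one at a time by the requirement that $\E\max_{2\leq r\leq n}a_r/S_r=1-1/n$ for every $n\geq2$. We prove that
\begin{equation}
 \sigma-\frac3k\leq v_k\leq\sigma
 \quad\text{for every }k\geq2,
 \qquad\text{and}\qquad
 0.621<\sigma<0.624.
 \label{eq:intro-main}
\end{equation}

The proof has three parts. First, we bound the value of every position of the game, with any number of players. Each player is given two random lifetimes, one for each value of the secret, and the two are driven in opposite directions by a single uniform variable. This coupling makes a certain expected maximum concave in each player's contribution, so no message can raise it on average. For two players the bound is $(\ln2)/2<0.3466$. The best earlier bounds were $0.3384\leq v_2\leq0.3672$ \citep{dk}, so the remaining gap is less than a third of what it was.

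Second, we give a protocol. Every player declares for one value of the bit, the holder truthfully and the others at random. The two camps then shed members at random, except that the holder never leaves. Only the camp that is behind takes a turn, where ``behind'' is measured by an index built from the $a_r$. From the moment the camps are formed, the protocol comes arbitrarily close to the upper bound.

Third, we show that forming the camps costs at most $1/k$, and that the longest lifetimes in the two camps become independent Poisson processes. This gives \eqref{eq:intro-main}. The result settles the many-player problem. It does not determine $v_k$ exactly for a fixed $k$, and in particular $v_2$ remains unknown.

\subsection{Relation to the literature}

The closest work is \citet{bjsw}, from which we take the problem and the concavity method. That method bounds the value by any function that dominates the terminal payoff and is concave along the moves available to a single speaker. Their many-player protocols use random votes by uninformed players as cover, and our camps are a device of the same kind. \citet{dk} recast the game as one of splitting unnormalised vectors, which is the form we use. They improved both two-player bounds, the lower one by a computer search. What is new here is the concave function itself and a protocol that meets it.

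Other work changes the resources of the group. With shared keys, a sender can be perfectly untraceable \citep{chaum}. \citet{jakobsen} allows many informed players and finds how many bits each can leak while remaining below a given level of suspicion. \citet{jo} study a computationally bounded observer. None of these results fixes the value of the original game.

The analysis of the protocol borrows from the theory of index policies \citep{gittins}. Our grade plays the role of the grade in \citet{dtw}, who decide which of several Markov chains to advance so that one of them reaches its target cheaply. Working with the running maximum of an index goes back to \citet{weber}, and the expression of a search value as an expected maximum of surrogate values appears in \citet{kww}. Those arguments concern independent alternatives. They do not bound a general protocol, in which one player may carry evidence about both values of the secret and may correlate the two. We handle this with the countermonotone coupling of \citet{frechet}.

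Section~\ref{sec:model} sets up the game. Section~\ref{sec:camp} studies a single camp and constructs the grades. Section~\ref{sec:upper} proves the upper bound, Section~\ref{sec:protocol} analyses the protocol, and Section~\ref{sec:limit} passes to large groups. Section~\ref{sec:discussion} comments on the mechanism and its scope. The numerical bounds on $\sigma$ are proved in the Appendix.

\section{Environment}\label{sec:model}

\subsection{Players, secret, and eavesdropper}

There are $k\geq2$ players. Play proceeds in four steps.
\begin{enumerate}[leftmargin=2em,itemsep=.2em]
 \item A protocol is fixed and made public.
 \item A holder $J\in\{1,\ldots,k\}$ and a bit $b\in\{0,1\}$ are drawn uniformly and independently. The holder learns $b$. Every other player learns only that she is \emph{innocent}, that is, not the holder.
 \item The players broadcast messages. The protocol is a finite tree, and each internal node names a speaker and three distributions on a finite alphabet. The speaker uses the first if she is innocent, the second if she holds $0$, and the third if she holds $1$.
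 \item The leaf that is reached specifies an output bit. The eavesdropper, who has seen the whole transcript, accuses one player.
\end{enumerate}
The players win if the output is $b$ and the accused player is not $J$. The value $v_k$ is the supremum over protocols of the winning probability against an optimal eavesdropper.\footnote{The depth of the tree is arbitrary. Allowing infinite protocols that stop almost surely would not change the supremum, since they are approximated by their truncations.}

\subsection{Positions and weights}

Given a partial transcript, let $x_j$ be the joint probability of that transcript, $J=j$, and $b=0$. Let $y_j$ be the same probability with $b=1$. The pair $(x,y)\in\R_+^k\times\R_+^k$ is the \emph{position}. Suppose player $j$ sends a symbol that has probabilities $p,p_0,p_1$ under her three distributions. The position changes by
\begin{equation}
 (x_j,y_j)\mapsto(p_0x_j,\,p_1y_j),
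 \qquad
 (x_i,y_i)\mapsto(px_i,\,py_i)\quad(i\neq j).
 \label{eq:update}
\end{equation}
At a leaf with output $0$, the accusation matters only if $b=0$, so the eavesdropper accuses a player with the largest $x_j$. The leaf then contributes
\[
 w(x)=\sum_jx_j-\max_jx_j
\]
to the winning probability. With the better of the two outputs it contributes $\max\{w(x),w(y)\}$.

For any starting position, let $v(x,y)$ be the supremum over protocols of the sum of these contributions over the leaves. The function $v$ is homogeneous of degree one, and $v_k$ is its value at the position $x_j=y_j=1/(2k)$.

Protocols are easiest to evaluate under the law $\Prb_0$ in which \emph{every} player uses her innocent distribution. In the protocols we construct, every transcript that can occur has positive $\Prb_0$-probability. Dividing the position by this probability gives the players' \emph{weights}. By \eqref{eq:update}, a message multiplies the speaker's weights by $p_0/p$ and $p_1/p$ and leaves all other weights unchanged. By homogeneity, the payoff of such a protocol is the $\Prb_0$-expectation of $\max\{w(x),w(y)\}$ at the final weights. Likewise, $v$ at the starting position is at least the $\Prb_0$-expectation of $v$ at the weights reached after any preliminary stage.

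\section{A single camp}\label{sec:camp}

A \emph{camp} for bit $0$ is a set of players who all have weights $(m,0)$ for some $m>0$. A camp for bit $1$ has weights $(0,m)$. If a camp has $n$ members and nobody else has weight on its bit, announcing that bit pays $(n-1)_+m$.

Fix $\rho>1$. In a \emph{round}, each member of the camp says ``stay'' or ``leave''. An innocent member stays with probability $1/\rho$, and the holder always stays. Those who leave have weight zero and are no longer members. Those who stay have weight $\rho m$.

Under $\Prb_0$ all rounds can be generated in advance. Let $\xi_1,\xi_2,\ldots$ be independent and uniform on $(0,1)$, and give member $j$ the \emph{lifetime} $L_j=m/\xi_j$, where $m$ is the initial weight. She is still a member after $i$ rounds exactly when $L_j\geq m\rho^i$.

\subsection{Grades}

Let $0=a_0=a_1\leq a_2\leq\cdots$ be constants. The \emph{grade} of a camp with $n$ members of weight $m$ is $a_nm$. For a finite vector $L$ of nonnegative numbers, with decreasing rearrangement $L_{(1)}\geq L_{(2)}\geq\cdots$, define
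\begin{equation}
 \Gamma(L)=\max_{r\geq2}a_rL_{(r)}=\sup_{u>0}\,u\,a_{N(u)},
 \qquad N(u)=\#\{j:L_j\geq u\}.
 \label{eq:Gamma}
\end{equation}
An empty maximum is zero, and the two expressions agree because $(a_r)$ is nondecreasing. The function $\Gamma$ is continuous, nondecreasing, and homogeneous of degree one, and zero entries do not affect it. Write
\[
 \Gamma_n=\Gamma(1/\xi_1,\ldots,1/\xi_n).
\]
We choose the constants so that the expectation of $m\Gamma_n$ equals the camp's current payoff.

\begin{lemma}\label{lem:grades}
There is a unique sequence $(a_n)$ as above such that
\begin{equation}
 \E\Gamma_n=(n-1)_+\qquad\text{for every }n\geq0.
 \label{eq:calibration}
\end{equation}
It is strictly increasing from $a_1$ onward and is determined by the recursion
\begin{equation}
 \E(a_n-\Gamma_{n-1})_+=\frac1n,\qquad n\geq2.
 \label{eq:recursion}
\end{equation}
\end{lemma}

\begin{proof}
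We have $\Gamma_0=\Gamma_1=0$. Let $n\geq2$, and suppose that $a_2,\ldots,a_{n-1}$ have been chosen. The variable $V=\max_{j\leq n}\xi_j$ satisfies $\E[1/V]=n/(n-1)$. The other $n-1$ variables, divided by $V$, are independent uniforms that are independent of $V$. Hence $\Gamma_n$ has the law of $\max\{\Gamma_{n-1},a_n\}/V$, with $V$ independent of $\Gamma_{n-1}$. It follows that $\E\Gamma_n=n-1$ if and only if
\[
 \E\max\{\Gamma_{n-1},a_n\}=\frac{(n-1)^2}{n}=n-2+\frac1n .
\]
Since $\E\Gamma_{n-1}=n-2$, this is \eqref{eq:recursion}. The function $a\mapsto\E(a-\Gamma_{n-1})_+$ is continuous, convex, and unbounded. It vanishes for $a\leq a_{n-1}$, because every $1/\xi_j$ is at least one and so $\Gamma_{n-1}\geq a_{n-1}$. It therefore takes the value $1/n$ exactly once, at a point above $a_{n-1}$.
\end{proof}

From now on $(a_n)$ denotes this sequence. The recursion gives $a_2=1/2$. Then $\Prb(\Gamma_2\leq t)=1-1/(4t^2)$ for $t\geq1/2$, so $a_3-1+1/(4a_3)=1/3$ and $a_3=(4+\sqrt7)/6$.

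\subsection{The highest grade}

Let $g_i$ be the grade of a camp after $i$ rounds. It is defined from the lifetimes for every $i\geq0$, whether or not that many rounds are played.

\begin{lemma}\label{lem:record}
Let $L$ be the vector of lifetimes of a camp.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
 \item We have $\sup_{i\geq0}g_i\geq\Gamma(L)/\rho$.
 \item Condition on the messages sent in the camp's first $i$ rounds, and suppose that they leave $n$ members of weight $m$. Then the $\Prb_0$-expectation of $\sup_{i'\geq i}g_{i'}$ is at most $(n-1)_+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_i$ be the members' weight after $i$ rounds, so that $g_i=u_ia_{N(u_i)}$. If $u_i\leq u<u_{i+1}$, then $N(u_i)\geq N(u)$ and $g_i\geq u\,a_{N(u)}/\rho$. If $u<u_0$, then $N(u)=N(u_0)$ and $g_0\geq u\,a_{N(u)}$. Part~(i) follows from \eqref{eq:Gamma}.

For (ii), let $L^*$ be the vector of lifetimes of the $n$ remaining members. For $u\geq m$, only these lifetimes are counted by $N(u)$, so $\sup_{i'\geq i}g_{i'}\leq\Gamma(L^*)$. The conditioning event is a product event, and all it says about a remaining member is that her lifetime is at least $m$. The entries of $L^*$ are therefore conditionally independent, each with the law of $m/\xi_1$. Now apply \eqref{eq:calibration}.
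\end{proof}

\section{An upper bound at finite \texorpdfstring{$k$}{k}}\label{sec:upper}

In a general position a player has weight on both bits, and her messages can move the two weights together or apart. We give her two lifetimes, $x_j/\xi_j$ and $y_j/(1-\xi_j)$, using the same $\xi_j$ in both. Define
\begin{equation}
 B(x,y)=\E\max\left\{
 \Gamma\!\left(\frac{x_1}{\xi_1},\ldots,\frac{x_k}{\xi_k}\right),\
 \Gamma\!\left(\frac{y_1}{1-\xi_1},\ldots,\frac{y_k}{1-\xi_k}\right)\right\}.
 \label{eq:B}
\end{equation}
By \eqref{eq:calibration} this is finite. It is nondecreasing and homogeneous of degree one. It vanishes when at most one player has $(x_j,y_j)\neq(0,0)$.

\begin{lemma}\label{lem:concave}
For each $j$, the function $B$ is concave in the pair $(x_j,y_j)$ when the other coordinates are held fixed.
\end{lemma}

\begin{proof}
Let $M$ be the maximum inside the expectation in \eqref{eq:B}. Fix $t>0$ and condition on $\xi_i$ for all $i\neq j$. We show that the conditional probability of $\{M\leq t\}$ is convex in $(x_j,y_j)$.

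Each of the two terms of $M$ is a continuous nondecreasing function of its $j$th entry. If either term exceeds $t$ when that entry is zero, the conditional probability is identically zero. Otherwise there are thresholds $\ell,\ell'\in[0,\infty]$, not depending on $(x_j,y_j)$, such that
\[
 M\leq t
 \quad\Longleftrightarrow\quad
 \frac{x_j}{\xi_j}\leq\ell\ \text{ and }\ \frac{y_j}{1-\xi_j}\leq\ell'.
\]
Both thresholds are positive. Indeed, an entry of size at most $t/a_k$ changes $N(u)$ only for $u\leq t/a_k$, and there $u\,a_{N(u)}\leq t$. The event is thus $x_j/\ell\leq\xi_j\leq1-y_j/\ell'$, and its probability is
\begin{equation}
 \left(1-\frac{x_j}{\ell}-\frac{y_j}{\ell'}\right)_+ .
 \label{eq:hinge}
\end{equation}
This is convex in $(x_j,y_j)$. Averaging over the other $\xi_i$ preserves convexity, so $B=\int_0^\infty\{1-\Prb(M\leq t)\}\dd t$ is concave.
\end{proof}

\begin{lemma}\label{lem:dominate}
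For every position, $B(x,y)\geq\max\{w(x),w(y)\}$.
\end{lemma}

\begin{proof}
By monotonicity and symmetry it suffices to show that $B(x,0)\geq w(x)$. Assume that $m=\max_jx_j>0$. Independently for each $j$, let $X_j$ equal $m$ with probability $x_j/m$ and zero otherwise. Lemma~\ref{lem:concave} and Jensen's inequality, applied one coordinate at a time, give $B(x,0)\geq\E B(X,0)$. The number $n$ of nonzero entries of $X$ is at least one, so $B(X,0)=(n-1)m$ by \eqref{eq:calibration}. Its expectation is $\sum_jx_j-m=w(x)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $k$ and every position, $v(x,y)\leq B(x,y)$.
\end{theorem}

\begin{proof}
Consider a node at which player $j$ speaks, and let symbol $c$ have probabilities $p^c,p_0^c,p_1^c$. If $p^c=0$, then by \eqref{eq:update} only player $j$ can have nonzero coordinates in the child position, and $B$ vanishes there. If $p^c>0$, homogeneity shows that $B$ at the child is $p^c$ times $B$ at the parent position with $(x_j,y_j)$ replaced by
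\[
 z^c=\left(\frac{p_0^c}{p^c}x_j,\ \frac{p_1^c}{p^c}y_j\right).
\]
Summing over the symbols with $p^c>0$, we have $\sum_cp^c=1$ and $\sum_cp^cz^c\leq(x_j,y_j)$ coordinatewise. By concavity and monotonicity, the sum of $B$ over the children is at most $B$ at the parent. By induction, the sum of $B$ over the leaves is at most $B$ at the root. Lemma~\ref{lem:dominate} bounds the contribution of each leaf.
\end{proof}

With two players the bound can be evaluated in closed form.

\begin{corollary}\label{cor:two}
The two-player value satisfies $v_2\leq(\ln2)/2<0.3466$.
\end{corollary}

\begin{proof}
Here $\Gamma(L_1,L_2)=\frac12\min\{L_1,L_2\}$ and every initial coordinate is $1/4$. Hence $v_2\leq\frac18\E W$, where
\[
 W=\max\left\{\min_{j=1,2}\frac1{\xi_j},\ \min_{j=1,2}\frac1{1-\xi_j}\right\}\geq1 .
\]
For $t\geq1$, the event $W>t$ says that $\xi_1$ and $\xi_2$ both lie in $(0,1/t)$ or both lie in $(1-1/t,1)$. Its probability is $2/t^2-(2/t-1)_+^2$. Therefore
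\[
 \E W=1+2-\int_1^2\left(\frac2t-1\right)^2\dd t=4\ln2 .\qedhere
\]
\end{proof}

\section{Attaining the bound}\label{sec:protocol}

Suppose that the players form two camps, one for each bit. The \emph{contest} between them has the following rules.
\begin{enumerate}[leftmargin=2em,itemsep=.2em]
 \item The camp with the higher grade is the first leader. A tie goes to camp $0$.
 \item If the trailing camp has at most one member, the protocol stops and announces the leader's bit.
 \item Otherwise the trailing camp plays one round. If its new grade exceeds the leader's grade, it becomes the leader. Play returns to step~2.
\end{enumerate}
The leader never speaks. Consequently, \emph{the leader's current grade is always the highest grade that either camp has had so far}.

\begin{theorem}\label{thm:contest}
Consider a position in which $n_0$ players have coordinates $(m_0,0)$ and the remaining $n_1$ have coordinates $(0,m_1)$, with $m_0,m_1>0$. Its value is
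\[
 v=B=\E\max\{m_0\Gamma_{n_0},\,m_1\Gamma'_{n_1}\},
\]
where $\Gamma'_{n_1}$ has the law of $\Gamma_{n_1}$ and is independent of $\Gamma_{n_0}$. Truncations of the contest approach this value as $\rho\downarrow1$.
\end{theorem}

\begin{proof}
The two terms in \eqref{eq:B} now involve disjoint sets of players, so $B$ equals the stated expectation. Theorem~\ref{thm:upper} gives $v\leq B$.

For the reverse inequality, run the contest under $\Prb_0$. All lifetimes are finite, so it stops almost surely. Let $H$ be the supremum of the grades of both camps over all rounds, including rounds that are not played. By Lemma~\ref{lem:record}(i), $\E_0H\geq B/\rho$.

Suppose that at the end the leader has $n$ members of weight $m$, so that the payoff is $(n-1)_+m$. Every past grade of either camp is at most the leader's current grade. Every later grade of the trailing camp is zero, because that camp has at most one member. Hence $H$ is the supremum of the leader's current and later grades. The final transcript specifies a number of rounds of each camp and the messages sent in them, and the two camps have independent lifetimes. Lemma~\ref{lem:record}(ii) therefore gives
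\[
 \E_0[H\mid\text{final transcript}]\leq(n-1)_+m .
\]
Taking expectations, the expected payoff of the contest is at least $B/\rho$.

Stopping the contest after at most $T$ rounds gives a finite protocol. Payoffs are nonnegative, so this protocol earns at least the part of the expectation that comes from runs of length at most $T$. Monotone convergence gives $v\geq B/\rho$, and we let $\rho\downarrow1$.
\end{proof}

The initial position of the game does not consist of camps, so the players must create them. In the \emph{declaration}, each player announces a bit. The holder announces the secret, and an innocent player tosses a fair coin. A player who announces $0$ then has weights $(1/k,0)$, and a player who announces $1$ has weights $(0,1/k)$. Let $U_k$ denote $B$ at the initial position.

\begin{theorem}\label{thm:finite}
For every $k\geq2$,
\[
 U_k-\frac1k\leq v_k\leq U_k .
\]
The lower bound is guaranteed, up to an arbitrarily small loss, by the declaration followed by a truncated contest.
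\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Write $U_k=\E\max\{\bar A_0,\bar A_1\}$, where
\[
 \bar A_0=\Gamma\!\left(\Big(\frac1{2k\xi_j}\Big)_{j\leq k}\right),
 \qquad
 \bar A_1=\Gamma\!\left(\Big(\frac1{2k(1-\xi_j)}\Big)_{j\leq k}\right).
\]
Generate the declaration under $\Prb_0$ from the same variables, by placing $j$ in camp $0$ when $\xi_j<1/2$ and in camp $1$ otherwise. Define $A_b$ like $\bar A_b$, but using only the members of camp $b$. Then $A_b\leq\bar A_b$.

Given the camps, the variables $2\xi_j$ in camp $0$ and $2(1-\xi_j)$ in camp $1$ are independent and uniform. Theorem~\ref{thm:contest}, with $m_0=m_1=1/k$, thus shows that the value after the declaration is the conditional expectation of $\max\{A_0,A_1\}$. Hence $v_k\geq\E\max\{A_0,A_1\}$.

The size $n_b$ of camp $b$ has mean $k/2$. By \eqref{eq:calibration},
\[
 \E\bar A_b=\frac{k-1}{2k},
 \qquad
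 \E A_b=\frac{\E(n_b-1)_+}{k}\geq\frac{k-2}{2k}.
\]
It follows that $U_k-v_k\leq\E(\bar A_0-A_0)+\E(\bar A_1-A_1)\leq1/k$.
\end{proof}

\section{Large groups and the limiting value}\label{sec:limit}

Let $E_1,E_2,\ldots$ be independent standard exponential variables and let $S_r=E_1+\cdots+E_r$. We use a standard fact: the vector $(S_r/S_{n+1})_{r\leq n}$ has the law of the order statistics of $n$ uniforms, it is independent of $S_{n+1}$, and $\E[1/S_{n+1}]=1/n$. Put
\[
 G_n=\max_{2\leq r\leq n}\frac{a_r}{S_r},\qquad G_1=0 .
\]
Then $S_{n+1}G_n$ has the law of $\Gamma_n$ and is independent of $S_{n+1}$. So \eqref{eq:calibration} is equivalent to $\E G_n=1-1/n$ for $n\geq1$, which is the description of the $a_r$ given in the Introduction. Since $G_n$ increases to the variable $G$ of \eqref{eq:sigma},
\begin{equation}
 \E G=1,\qquad \E(G-G_n)=\frac1n .
 \label{eq:tail}
\end{equation}
In particular, if $\sigma_n=\frac12\E\max\{G_n,G_n'\}$ with $G_n'$ an independent copy, then
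\begin{equation}
 \sigma_n\leq\sigma\leq\sigma_n+\frac1n .
 \label{eq:sigman}
\end{equation}

The next lemma says that an additional player does no harm. We do not claim it as new, and include the short argument for completeness.

\begin{lemma}\label{lem:monotone}
For every $k\geq2$, $v_{k+1}\geq v_k$.
\end{lemma}

\begin{proof}
With $k+1$ players, let each innocent player withdraw with probability $\eps$, while the holder never withdraws. Every remaining weight is multiplied by $1/(1-\eps)$. Under $\Prb_0$, nobody withdraws with probability $(1-\eps)^{k+1}$, and the resulting position has value $v_{k+1}/(1-\eps)$. Exactly one player withdraws with probability $(k+1)\eps(1-\eps)^k$, and the resulting position has value at least $kv_k/\{(k+1)(1-\eps)\}$. Hence
\[
 v_{k+1}\geq(1-\eps)^kv_{k+1}+k\eps(1-\eps)^{k-1}v_k .
\]
Move the first term to the left, divide by $k\eps$, and let $\eps\downarrow0$.
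\end{proof}

\begin{theorem}\label{thm:main}
For every $k\geq2$,
\[
 \sigma-\frac3k\leq v_k\leq\sigma .
\]
In particular, $\lim_{k\to\infty}v_k=\sup_kv_k=\sigma$.
\end{theorem}

\begin{proof}
Represent the order statistics of $\xi_1,\ldots,\xi_k$ as $S_r/S_{k+1}$. The $r$th smallest of the numbers $1-\xi_j$ is then $\widetilde S_r/S_{k+1}$, where $\widetilde S_r=E_{k+1}+\cdots+E_{k+2-r}$. For $n\leq k$, define $\widetilde G_n$ from the $\widetilde S_r$ as $G_n$ was defined from the $S_r$. We obtain
\[
 U_k=\frac1{2k}\E\left[S_{k+1}\max\{G_k,\widetilde G_k\}\right].
\]
The variable in brackets depends only on the ratios $S_r/S_{k+1}$, so it is independent of $S_{k+1}$. Using $\E[1/S_{k+1}]=1/k$ gives
\[
 U_k=\tfrac12\E\max\{G_k,\widetilde G_k\}.
\]
Let $h=\lceil k/2\rceil$. Since $2h\leq k+1$, the variables $G_h$ and $\widetilde G_h$ depend on disjoint sets of the $E_i$ and are independent. By \eqref{eq:tail}, each of $G_k-G_h$ and $\widetilde G_k-\widetilde G_h$ is nonnegative with mean at most $1/h$. Hence
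\[
 \sigma_h\leq U_k\leq\sigma_h+\frac1h .
\]
Together with \eqref{eq:sigman}, this gives $|U_k-\sigma|\leq1/h\leq2/k$. Theorem~\ref{thm:finite} now yields $v_k\geq\sigma-3/k$ and $v_k\to\sigma$. Lemma~\ref{lem:monotone} gives $v_k\leq\sigma$.
\end{proof}

The recursion \eqref{eq:recursion} and the bounds \eqref{eq:sigman} determine $\sigma$ to any prescribed accuracy. The following estimates need no machine computation.

\begin{proposition}\label{prop:numbers}
The limiting value satisfies
\[
 0.621<e-\frac{e^2+1}{4}\leq\sigma<0.624 .
\]
\end{proposition}

The proof is in Appendix~\ref{app:numbers}. The lower bound is achieved in the limit by a simpler contest, in which a camp's grade is just its current payoff $(n-1)_+m$. The optimal grades therefore improve on this simple rule by less than $0.003$.

\section{Discussion}\label{sec:discussion}

\subsection{Why the camps take turns}

A round has a benefit and a cost. It makes the size of a camp informative, because a camp that contains the holder can never die out. It also raises the weight $m$ of each remaining member, and $m$ is what the eavesdropper's accusation removes from the payoff. The cost is borne only if that camp's bit is announced. Thinning the trailing camp thus gathers evidence where suspicion is least likely to matter, while the leader keeps the cover it has.

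A general protocol has one more instrument. A player with weight on both bits can shift it from one bit to the other, which makes the two sides negatively correlated. The function $B$ grants the players the full use of this instrument by making each player's two lifetimes countermonotone. In a large group this is worth almost nothing. A player matters to bit $0$ mainly when $\xi_j$ is close to zero, and to bit $1$ mainly when $\xi_j$ is close to one, and the two ends of a large uniform sample are nearly independent. This is why the players can commit to camps at the outset and lose at most $1/k$.

\subsection{Scope}

Theorem~\ref{thm:upper} applies to every prior on the holder and the bit. Its tightness has been established for positions made of two camps and, asymptotically, for the uniform prior. For two players we have only
\[
 0.3384\leq v_2\leq\frac{\ln2}{2},
\]
where the lower bound is that of \citet{dk}. We do not claim that the upper bound is attained.

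The proof also uses the fact that the secret has two values. The convexity of \eqref{eq:hinge} comes from coupling two lifetimes countermonotonically, and three continuous variables cannot be pairwise countermonotone. The limiting value for a secret with three or more values is not settled here.

\section{Conclusion}

A large group with no private communication can publish one member's secret bit, and protect that member from a best-guess accusation, with probability approaching $\sigma$, a little over $0.62$. No protocol does better at any group size. The group needs only to declare for the two values of the bit and then let the trailing side thin itself. The bound that certifies this protocol holds for every position of the game, and it also removes most of the gap that remained for two players.

\appendix

\section{Proof of the numerical bounds}\label{app:numbers}

This appendix proves Proposition~\ref{prop:numbers}. Define
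\[
 \psi(u)=1-(1-u)e^u,\qquad \eta(u)=\frac{e^u-1}{u}.
\]
Then $\psi(0)=0$, $\psi'(u)=ue^u$, $\eta(0+)=1$, and $\eta'(u)=\psi(u)/u^2$. Integration by parts gives
\begin{equation}
 \int_0^z\frac{\psi(u)}{u^2}\dd u=\eta(z)-1,
 \qquad
 \int_0^z\frac{\psi(u)^2}{u^2}\dd u=\psi(z)\eta(z)-\frac{(e^z-1)^2}{2}.
 \label{eq:integrals}
\end{equation}

\subsection{The lower bound}

After the declaration, run the contest with $(r-1)_+$ in place of $a_r$. Let $\Lambda_n$ be the corresponding version of $\Gamma_n$. The final payoff is now the leader's grade, which is at least every grade of the trailing camp, past or future. The proof of Lemma~\ref{lem:record}(i) uses only that the constants are nondecreasing, so it applies here. Truncating and letting $\rho\downarrow1$ as before, we obtain
\[
 v_k\geq\frac1k\,\E\min\{\Lambda_{n_0},\Lambda'_{n_1}\}.
\]
Here $n_0$ is binomial with parameters $k$ and $1/2$, $n_1=k-n_0$, and the two terms are independent given $n_0$.

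Represent $\Lambda_n$ as $S_{n+1}\max_{2\leq r\leq n}(r-1)/S_r$, and represent $\Lambda_n'$ in the same way with an independent Poisson process. Then $\Lambda_n/n$ converges almost surely to $\Lambda=\sup_{r\geq2}(r-1)/S_r$. Generating the declarations from one infinite sequence of coins gives $n_b/k\to1/2$ almost surely. Fatou's lemma and Theorem~\ref{thm:main} yield
\[
 \sigma\geq\tfrac12\E\min\{\Lambda,\Lambda'\}.
\]

The law of large numbers gives $\Lambda\geq1$. Let $\Pi(s)$ count the arrivals up to time $s$. The classical ballot theorem for the Poisson process \citep{takacs} states that, for $t>1$,
\[
 \Prb\{\Pi(s)\leq ts\text{ for all }s\geq0\}=1-\frac1t .
\]
Up to a null set, this event requires that there be no arrival before time $1/t$, and that the process restarted at time $1/t$ stay at or below the line $1+ts$. The second requirement has the same probability as $\{\Lambda\leq t\}$. Hence $\Prb(\Lambda\leq t)=(1-1/t)e^{1/t}$, that is, $\Prb(\Lambda>t)=\psi(1/t)$. By \eqref{eq:integrals},
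\[
 \sigma\geq\frac12\left(1+\int_0^1\frac{\psi(u)^2}{u^2}\dd u\right)
 =\frac12\left(e-\frac{(e-1)^2}{2}\right)
 =e-\frac{e^2+1}{4}=0.62101\ldots
\]

\subsection{The upper bound}

Put $\lambda=4.06$ and $\beta=\lambda/4$, and define
\[
 P_n(m)=1+\frac{(1+\beta m)^n-1-\beta nm}{\lambda}.
\]

\begin{lemma}\label{lem:majorant}
For every integer $n\geq0$ and every $m\geq0$, $P_n(m)\geq\max\{1,(n-1)m\}$.
\end{lemma}

\begin{proof}
Bernoulli's inequality gives $P_n(m)\geq1$, which settles $n\leq1$. For $n\geq2$, put $q=\beta m$. The inequality $P_n(m)\geq(n-1)m$ becomes
\[
 (1+q)^n+\lambda-1\geq(5n-4)q .
\]
Choose $\theta>0$ with $n\theta^{n-1}=5n-4$. Convexity gives $(1+q)^n\geq(5n-4)(1+q)-(n-1)\theta^n$. It therefore suffices to show that $\theta^n\leq5+\lambda/(n-1)$. With $s=1/(n-1)\in(0,1]$, this says that
\[
 d(s):=\ln(5+\lambda s)-(1+s)\ln\frac{5+s}{1+s}\geq0 .
\]
We have $d(0)=0$ and $d'(0)=(\lambda+4)/5-\ln5>0.0025$. Moreover,
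\[
 d''(s)=\frac{16}{A}-\frac{16}{C},
 \qquad A=(1+s)(5+s)^2,\quad C=\left(\frac{20}{\lambda}+4s\right)^2 .
\]
Since $20/\lambda>4.926$, on $[0,1]$ we have $AC>600$ and
\[
 A-C\leq0.74-4.4s-5s^2+s^3\leq0.74-4.4s .
\]
Thus $d''(s)\geq-\frac{16}{600}(0.74-4.4s)_+$, and for every $s\in[0,1]$
\[
 d'(s)>0.0025-\frac{16}{600}\cdot\frac{0.74^2}{8.8}>0 .
\]
Hence $d\geq0$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:stoploss}
For every $t>0$,
\begin{equation}
 \E\max\{G,t\}\leq t+\frac{t(e^{\beta/t}-1)-\beta}{\lambda}.
 \label{eq:stoploss}
\end{equation}
\end{lemma}

\begin{proof}
Let a single camp start with $n$ members of weight $m$, and let it have $n_i$ members of weight $m_i=m\rho^i$ after $i$ rounds. Under $\Prb_0$, both $n_im_i$ and $(1+\beta m_i)^{n_i}$ are martingales. So $P_{n_i}(m_i)$ is a nonnegative martingale. Let $\tau$ be the first $i$ at which $g_i\geq1$ or $n_i\leq1$. It is finite almost surely. Put $H=\max\{1,\sup_ig_i\}$.

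If $g_\tau\geq1$, then $H=\sup_{i\geq\tau}g_i$. By Lemma~\ref{lem:record}(ii), the conditional expectation of $H$ at time $\tau$ is then at most $(n_\tau-1)m_\tau$. Otherwise $H=1$. In both cases Lemma~\ref{lem:majorant} bounds the conditional expectation by $P_{n_\tau}(m_\tau)$. Optional stopping gives $\E_0H\leq P_n(m)$. By Lemma~\ref{lem:record}(i), letting $\rho\downarrow1$ yields
\[
 \E\max\{m\Gamma_n,1\}\leq P_n(m).
\]
Take $m=1/(nt)$, multiply by $t$, and use $(1+\beta/(nt))^n\leq e^{\beta/t}$. This bounds $\E\max\{\Gamma_n/n,t\}$ by the right-hand side of \eqref{eq:stoploss}. Finally, $\Gamma_n/n$ has the law of $S_{n+1}G_n/n$, which converges almost surely to $G$. Fatou's lemma completes the proof.
\end{proof}

Let $z>0$ solve $\psi(z)=\lambda$, and put $\bar t=\beta/z$. Let $\bar G\geq\bar t$ be a random variable with
\[
 \Prb(\bar G>t)=\frac{\psi(\beta/t)}{\lambda},\qquad t\geq\bar t .
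\]
For $t\geq\bar t$, the first identity in \eqref{eq:integrals} shows that $\E\max\{\bar G,t\}$ equals the right-hand side of \eqref{eq:stoploss}. For $t<\bar t$,
\[
 \E\max\{G,t\}\leq\E\max\{G,\bar t\}\leq\E\max\{\bar G,\bar t\}=\E\max\{\bar G,t\}.
\]
Hence $\E\max\{G,t\}\leq\E\max\{\bar G,t\}$ for all $t\geq0$. Applying this twice, conditionally on the other variable, gives $2\sigma\leq\E\max\{\bar G,\bar G'\}$ for an independent copy $\bar G'$.

Substituting $u=\beta/t$ and using \eqref{eq:integrals},
\begin{align*}
 \E\max\{\bar G,\bar G'\}
 &=\bar t+\beta\int_0^z\left(\frac{2\psi(u)}{\lambda}-\frac{\psi(u)^2}{\lambda^2}\right)\frac{\mathrm du}{u^2}\\
 &=\beta\left(\frac1z+\frac{\eta(z)}{\lambda}-\frac2\lambda+\frac{(e^z-1)^2}{2\lambda^2}\right).
\end{align*}
The equation $\psi(z)=\lambda$ gives $1/z+\eta(z)/\lambda=e^z/\lambda$. Since $\beta/\lambda=1/4$, we obtain
\[
 \sigma\leq\frac18\left(e^z-2+\frac{(e^z-1)^2}{2\lambda}\right).
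\]
The same equation reads $e^z(z-1)=3.06$. Because $5.01(\ln5.01-1)>3.063$ and $\psi$ is increasing, $e^z<5.01$. Therefore
\[
 \sigma<\frac18\left(3.01+\frac{4.01^2}{8.12}\right)<0.624 .
\]
This completes the proof of Proposition~\ref{prop:numbers}.

\end{document}
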